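\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\E}{{\mathcal E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Convergence of the intrinsic parallel transport]
{Convergence of the intrinsic parallel transport in Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed Riemannian manifold. Lott used Jacobi fields to
approximate parallel transport along certain geodesics in the Wasserstein
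space $P(M)$. We give a short proof of his convergence theorem, by
comparing the approximations with the solution of a linear ordinary
differential equation in a fixed Hilbert space. The proof needs no
curvature assumption, and it shows that the whole sequence converges in
norm, at a first-order rate.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $M$ be a closed connected Riemannian manifold, and give the set $P(M)$
of its Borel probability measures the quadratic Wasserstein distance. The
tangent cone of $P(M)$ at an absolutely continuous measure $\mu$ is the
closure of the smooth gradient fields in $L^2(TM, d\mu)$ \cite{Gigli2011}.
Its inner product is Otto's Riemannian metric \cite{Otto}. The formal
equation of parallel transport for this metric was found in
\cite{Lott2008}. Ambrosio and Gigli \cite{AG} and Gigli \cite{Gigli2012}
constructed parallel transport as a limit of products of orthogonal
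projections.

A second construction is modeled on Petrunin's work on Alexandrov spaces
\cite{Petrunin}. One cuts a geodesic into $Q$ pieces. To move a vector
backward across a piece, one takes the Jacobi field that starts at zero and
ends at the given vector, and records its initial derivative.

Lott \cite{Lott2017} carried this out in the following setting, which we
keep throughout. The curve $c : [0,1] \to P(M)$ is a segment in the
interior of a minimizing geodesic. Each measure $\mu_t = c(t)$ is
absolutely continuous and has full support. The velocity is
$c'(t) = \nabla \phi_t$, where the functions $\phi_t$ are bounded in
$C^2(M)$. We write $\T_t \subset L^2(TM, d\mu_t)$ for the tangent space at
$\mu_t$.

From $V_1 \in \T_1$ and a large integer $Q$, the construction produces a
field $V_Q(t) \in \T_t$ with $V_Q(1) = V_1$; see (\ref{VQ}). The main
theorem of \cite{Lott2017} assumes that $M$ has nonnegative sectional
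curvature and concerns the triples
\begin{equation} \label{triple}
(V_Q, V_Q(0), V_Q(1)) \in
L^2([0,1]; L^2(TM, d\mu_t)) \oplus L^2(TM, d\mu_0) \oplus L^2(TM, d\mu_1).
\end{equation}
It says that they have a subsequence converging weakly to a weak solution
of the parallel transport equation, in the sense of Definition \ref{weak}.
It also says that if the data are smooth and a smooth solution exists, then
they converge to that solution in norm. Both assertions are contained in
the next statement.

\begin{theorem} \label{main}
Let $c$ be as above, with no assumption on the curvature of $M$. For each
$V_1 \in \T_1$ there is a field $V(t) \in \T_t$, with $V(1) = V_1$ and
$\|V(t)\| = \|V_1\|$, that has the following properties.
\begin{enumerate}
\item[(a)] The triple $(V, V(0), V_1)$ is a weak solution of the parallel
transport equation.
\item[(b)] If $c$ is smooth and $\eta$ is a smooth solution of the parallel
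transport equation (\ref{pde}) with $\nabla \eta(1) = V_1$, then
$V(t) = \nabla \eta(t)$ for all $t$.
\item[(c)] There are constants $Q_0$ and $C$, depending only on $M$ and
$c$, such that for $Q \ge Q_0$ the field $V_Q$ is well defined and
\[
\sup_{t \in [0,1]} \| V_Q(t) - V(t) \|_{L^2(TM, d\mu_t)}
\le \frac{C}{Q} \, \|V_1\|.
\]
In particular, the triples (\ref{triple}) converge in norm to
$(V, V(0), V_1)$.
\end{enumerate}
\end{theorem}

The idea is to construct the limit first. Seen from the moving particles,
the spaces $\T_t$ are subspaces of one Hilbert space. Although $\phi_t$ is
only $C^2$ on $M$, these subspaces vary smoothly with $t$, because the
particles follow geodesics. A linear ordinary differential equation with
bounded coefficients then gives a parallel frame. In that frame, Taylor's
formula shows that each step of Lott's construction is $I + O(Q^{-2})$.

\begin{remark}
In \cite{Lott2017}, the steps are shown to be surjective and injective by
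separate arguments, and their products are controlled by a lemma of
Petrunin. The limit is extracted by weak compactness and identified by a
uniqueness lemma for weak solutions. Here the one-step estimate
(\ref{key}) replaces all of these. Petrunin's lemma is the reason for the
curvature assumption, which Lott expected to be removable.
\end{remark}

\begin{remark}
The closest earlier result to (c) is in a note of Shen
\cite[Section 2]{Shen}. There, products of projections are shown to
converge in operator norm, by estimating the effect of refining a
partition. Shen also states that Lott's steps agree with the projections up
to a quadratic error, and so have the same limit. Thus norm convergence was
anticipated in \cite{Shen}, although that comparison is not proved there
and the limit is not related to the parallel transport equation. Our proof
does not need an estimate between partitions.

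Error bounds for a related scheme, which start from Gigli's parallel
transport, were given by Saidi, Mena, Wasserman and Gunsilius \cite{SMWG}.
For a Jacobi field scheme on a finite-dimensional manifold, the rate $1/Q$
was proved in \cite{LCJPD}.
\end{remark}

\begin{remark}
From \cite{AG,Gigli2012} we take the identification of the spaces
$L^2(TM, d\mu_t)$ along the flow, and the idea of comparing tangent spaces
by composing potentials with the flow. Transporting a smooth family of
subspaces by a linear differential equation goes back to Kato \cite{Kato}.
For smooth densities, Martin \cite{Martin} obtained parallel transport,
even along diffusions, from an equation on the diffeomorphism group. He
used the smoothness of the Hodge projections, following Ebin and Marsden
\cite{EM}. Lemma \ref{family} is an elementary counterpart of that
smoothness, along a single geodesic. None of these results is used in the
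proof.
\end{remark}

Section \ref{sec2} constructs $V$ and proves parts (a) and (b) of Theorem
\ref{main}. Section \ref{sec3} recalls the definition of $V_Q$ and proves
part (c).

\section{Solutions of the parallel transport equation} \label{sec2}

Recall that $\T_t$ is the closure of $\{\nabla f : f \in C^\infty(M)\}$ in
$L^2(TM, d\mu_t)$. Functions $f \in C^1(M)$ give the same closure. Let
$\Pi_t$ be the orthogonal projection onto $\T_t$. Elements of $\T_t$ are
written as $\nabla \eta$ in \cite{Lott2017}, but only the vector field
plays a role.

We call $c$ smooth if $\mu_t = \rho_t \dvol_M$ with $\rho$ smooth and
positive on $[0,1] \times M$. In that case the parallel transport equation
for $\eta \in C^\infty([0,1] \times M)$ is \cite{Lott2008}
\begin{equation} \label{pde}
\Div \left( \rho \left( \nabla \partial_t \eta +
\nabla_{\nabla \phi} \nabla \eta \right) \right) = 0.
\end{equation}
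For general $c$ one uses the following notion, which Lott
\cite[Section 2]{Lott2017} adapted from \cite{AG}.

\begin{definition} \label{weak}
Let $V \in L^2([0,1]; L^2(TM, d\mu_t))$, with $V(t) \in \T_t$ for almost
all $t$, and let $V_0 \in \T_0$ and $V_1 \in \T_1$. The triple
$(V, V_0, V_1)$ is a \emph{weak solution} if every
$f \in C^\infty([0,1] \times M)$ satisfies
\begin{multline} \label{weakeq}
\int_M \langle \nabla f(1), V_1 \rangle \, d\mu_1 -
\int_M \langle \nabla f(0), V_0 \rangle \, d\mu_0 \\
= \int_0^1 \int_M \big( \langle \nabla \partial_t f, V \rangle +
\Hess f (\nabla \phi, V) \big) \, d\mu_t \, dt.
\end{multline}
\end{definition}

From optimal transport we need only the standard description of a geodesic
by particles \cite[Chapters 7 and 13]{Villani}. There is a random
constant-speed geodesic $\gamma : [0,1] \to M$ such that $\gamma(t)$ has
law $\mu_t$ for each $t$. The tangent vector $c'(t)$ is the velocity field
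of these particles. That is, for each $t$,
\begin{equation} \label{velocity}
\dot\gamma(t) = \nabla \phi_t(\gamma(t)) \quad \text{almost surely.}
\end{equation}
For $s, t \in [0,1]$, define $C^1$ maps from $M$ to itself by
\begin{equation} \label{flow}
F_{s,t}(x) = \exp_x \big( (t-s) \nabla \phi_s(x) \big),
\qquad X_t = F_{0,t}.
\end{equation}

\begin{lemma} \label{diffeo}
The map $X_t$ is a $C^1$ diffeomorphism, and
\[
(X_t)_* \mu_0 = \mu_t, \qquad
\partial_t X_t = \nabla \phi_t \circ X_t, \qquad
F_{s,t} \circ X_s = X_t.
\]
\end{lemma}
\begin{proof}
Fix $s$. By (\ref{velocity}), almost surely $\gamma(t) = F_{s,t}(\gamma(s))$
for all $t$. This gives the first identity. It also shows that the other
two, and $F_{t,0} \circ X_t = \Id$, hold $\mu_0$-almost everywhere, and
that $X_t \circ F_{t,0} = \Id$ holds $\mu_t$-almost everywhere. These are
identities between continuous maps, and the measures have full support, so
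they hold everywhere.
\end{proof}

Let $\tau_t(x) : T_xM \to T_{X_t(x)}M$ be parallel translation along the
geodesic $\gamma_x(t) = X_t(x)$. By Lemma \ref{diffeo}, the map
\begin{equation} \label{ident}
L^2(TM, d\mu_t) \longrightarrow H := L^2(TM, d\mu_0), \qquad
v \longmapsto \tau_t^{-1} (v \circ X_t),
\end{equation}
is an isometric isomorphism. From now on we use it to identify the two
spaces. Thus $\T_t$ is a closed subspace of $H$, a vector field along $c$
is a curve in $H$, and $L^2([0,1]; L^2(TM, d\mu_t)) = L^2([0,1]; H)$. A
prime denotes a $t$-derivative taken after this identification.

Let $\E$ be the Banach algebra of continuous sections of $\End(TM)$, with
the supremum norm. It acts on $H$ by pointwise multiplication. Smoothness
of a family of operators will always refer to the norm topology.

Consider a quantity obtained by substituting $\xi = \nabla \phi_0(x)$ into
a smooth function of $(t, \xi) \in [0,1] \times TM$. All of its
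$t$-derivatives are continuous on the compact set $[0,1] \times M$, so it
is smooth in $t$ with respect to the supremum norm in $x$. We use this
twice. First, if $f \in C^\infty([0,1] \times M)$ then $\nabla f(t)$ is a
smooth curve in $H$. Its derivative is the covariant derivative along the
geodesics $\gamma_x$, which by Lemma \ref{diffeo} is
\begin{equation} \label{material}
(\nabla f)' = \nabla \partial_t f + \nabla_{\nabla \phi} \nabla f.
\end{equation}
Second, the curvature operators
$R_t(x) z = \tau_t^{-1} R(\tau_t z, \dot\gamma_x) \dot\gamma_x$ form a
smooth curve in $\E$. In the frames $\tau_t$, the Jacobi equations along
all of the $\gamma_x$ therefore become one linear equation in $\E$ with
smooth coefficients,
\begin{equation} \label{jacobi}
Z'' + R_t Z = 0.
\end{equation}

\begin{lemma} \label{family}
There is a smooth family of operators $N_t : \T_0 \to H$ such that $N_t$ is
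an isomorphism onto $\T_t$ and $N_0$ is the inclusion.
\end{lemma}
\begin{proof}
Put $J_t = \tau_t^{-1} dX_t$. It is the solution of (\ref{jacobi}) with
$J_0 = I$ and $J_0' = \Hess \phi_0 \in \E$, so it is a smooth curve in
$\E$. Each $J_t$ is invertible in $\E$ by Lemma \ref{diffeo}. Hence
$(J_t^*)^{-1}$ is smooth too.

For $f \in C^1(M)$, the chain rule gives
\[
\nabla (f \circ X_t) = J_t^* \, \tau_t^{-1} (\nabla f \circ X_t).
\]
Since $f \mapsto f \circ X_t$ is a bijection of $C^1(M)$, taking closures
gives $\T_0 = J_t^* \T_t$. Let $N_t$ be the restriction of $(J_t^*)^{-1}$
to $\T_0$.
\end{proof}

\begin{proposition} \label{frame}
There is a smooth family of linear isometries $U_t : \T_0 \to H$ such that
$U_t$ has image $\T_t$ and
\begin{equation} \label{parallel}
U_t^* U_t' = 0.
\end{equation}
\end{proposition}
\begin{proof}
As $N_t$ is bounded below, $N_t^* N_t$ is invertible on $\T_0$. Solve
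\[
Y' = - (N^* N)^{-1} N^* N' \, Y, \qquad Y_0 = I,
\]
in the algebra of bounded operators on $\T_0$. This is a linear equation
with smooth coefficients, so $Y_t$ exists on $[0,1]$ and is smooth and
invertible. Then $U_t = N_t Y_t$ has image $\T_t$, and
\[
U^* U' = Y^* (N^* N' Y + N^* N Y') = 0.
\]
It follows that $(U^* U)' = 0$, so $U_t^* U_t = U_0^* U_0 = I$.
\end{proof}

Note that $U_t U_t^* = \Pi_t$. Given $V_1 \in \T_1$, put
\begin{equation} \label{V}
V(t) = U_t U_1^* V_1.
\end{equation}
Then $V(t) \in \T_t$, $V(1) = V_1$ and $\|V(t)\| = \|V_1\|$. By
(\ref{parallel}), $V'(t)$ is orthogonal to $\T_t$.

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
If $f \in C^\infty([0,1] \times M)$ then $\nabla f(t) \in \T_t$, so
\[
\langle \nabla f, V \rangle_H' = \langle (\nabla f)', V \rangle_H.
\]
Substituting (\ref{material}) and integrating over $[0,1]$ gives
(\ref{weakeq}). This is (a).

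For (b), integration by parts and (\ref{material}) show that (\ref{pde})
makes $(\nabla \eta)'$ orthogonal to $\T_t$. So $D = \nabla \eta - V$ lies
in $\T_t$, while $D'$ is orthogonal to $\T_t$. Hence $\|D\|$ is constant,
and it vanishes at $t = 1$.
\end{proof}

\section{Approximate parallel transport along the geodesic} \label{sec3}

\subsection{The Jacobi field construction}

We recall the definitions of \cite[Section 3.3]{Lott2017}. Given
$0 \le s \le t \le 1$ and $v \in \T_s$, define $W \in L^2(TM, d\mu_t)$ and
$A_{s,t} : \T_s \to \T_t$ by
\begin{equation} \label{A}
W(F_{s,t}(y)) = (d \exp_y)_{(t-s) \nabla \phi_s(y)} \, v(y),
\qquad A_{s,t} v = \Pi_t W.
\end{equation}
One thinks of $(t-s) A_{s,t} v$ as the Jacobi field along $c$ that vanishes
at time $s$ and has derivative $v$ there.

Put $t_i = i/Q$ and $A_i = A_{t_i, t_{i+1}}$ for $0 \le i \le Q-1$. We will
see that the $A_i$ are invertible when $Q$ is large. The approximate
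parallel transport of $V_1$ is then
\begin{equation} \label{VQ}
V_Q(t) = A_{t_i, t} \, A_i^{-1} A_{i+1}^{-1} \cdots A_{Q-1}^{-1} V_1,
\qquad t \in [t_i, t_{i+1}].
\end{equation}
The formulas agree at the endpoints of the intervals, since $A_{s,s} = I$.
In the notation of \cite{Lott2017}, this field is
$\nabla \eta_Q(t) = L_{\sigma_i}(Qt - i)$, where
$\nabla \sigma_i = A_i^{-1} \cdots A_{Q-1}^{-1} V_1$.

\subsection{Convergence of the construction}

Below, $O(\cdot)$ refers to the operator norm, with constants that depend
only on $M$ and $c$. We express $A_{s,t}$ in the frame of Proposition
\ref{frame} by putting
\[
B_{s,t} = U_t^* A_{s,t} U_s : \T_0 \to \T_0.
\]

\begin{lemma} \label{onestep}
There is a constant $C_1$ such that, for $0 \le s \le t \le 1$,
\begin{equation} \label{key}
\| B_{s,t} - I \| \le C_1 (t-s)^2.
\end{equation}
\end{lemma}
\begin{proof}
Put $h = t - s$. By Lemma \ref{diffeo}, under the identification
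(\ref{ident}) the map $v \mapsto W$ in (\ref{A}) is multiplication by
\[
E_{s,t}(x) = \tau_t^{-1} \circ
(d \exp_{\gamma_x(s)})_{h \dot\gamma_x(s)} \circ \tau_s.
\]
By the usual formula for the differential of the exponential map,
$K(t) = (t-s) E_{s,t}$ is the solution of (\ref{jacobi}) with $K(s) = 0$
and $K'(s) = I$. In particular $K''(s) = 0$. Gronwall's inequality bounds
$K$ and $K'$ independently of $s$, and hence also bounds
$K''' = -R'K - RK'$. Taylor's formula now gives $K(t) = hI + O(h^3)$, so
$E_{s,t} = I + O(h^2)$.

Using $U_t^* \Pi_t = U_t^*$, Taylor's formula for $U$, and
(\ref{parallel}), we obtain
\begin{align*}
B_{s,t} = U_t^* E_{s,t} U_s
& = U_t^* \big( I + O(h^2) \big) \big( U_t - h U_t' + O(h^2) \big) \\
& = I + O(h^2). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Suppose that $Q^2 \ge 2 C_1$. By (\ref{key}) and the Neumann series,
$B_i = B_{t_i, t_{i+1}}$ is invertible and
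$\|B_i^{-1} - I\| \le 2 C_1 Q^{-2}$. So $A_i$ is invertible, and
(\ref{VQ}) becomes
\[
V_Q(t) = U_t \big( B_{t_i, t} \, B_i^{-1} \cdots B_{Q-1}^{-1} \big)
U_1^* V_1.
\]
The product in parentheses has at most $Q+1$ factors, each within
$2 C_1 Q^{-2}$ of the identity. Comparing with (\ref{V}) gives
\[
\| V_Q(t) - V(t) \|
\le \big( (1 + 2 C_1 Q^{-2})^{Q+1} - 1 \big) \|V_1\|
\le \big( e^{4 C_1/Q} - 1 \big) \|V_1\|,
\]
which is the required bound. Since $V_Q$ and $V$ are continuous curves in
$H$, uniform convergence implies norm convergence of the triples
(\ref{triple}).
\end{proof}

\begin{remark}
Lott runs the construction on vectors normal to $c$. By the Gauss lemma,
$\langle A_{s,t} v, \nabla \phi_t \rangle =
\langle v, \nabla \phi_s \rangle$. So if $V_1$ is normal to $c$ then so are
$V_Q(t)$ and $V(t)$, and $V_1 \mapsto V(0)$ restricts to an isometry
between the normal spaces.
\end{remark}

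\begin{remark}
Under (\ref{ident}), a step in the construction of \cite{AG,Gigli2012} is
the projection $\Pi_t : \T_s \to \T_t$. In the frame $U$ it is
$U_t^* U_s$, which equals $I + O((t-s)^2)$ for either order of $s$ and $t$,
as in Lemma \ref{onestep}. The product estimate above then shows that
$\Pi_{t_0} \Pi_{t_1} \cdots \Pi_{t_{Q-1}} V_1$ also converges to $V(0)$ at
the rate $1/Q$. Thus the intrinsic and extrinsic constructions define the
same parallel transport along $c$, as stated in \cite{Shen}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} L. Ambrosio and N. Gigli,
\emph{Construction of the parallel transport in the Wasserstein space},
Methods Appl. Anal. 15 (2008), 1--29.

\bibitem{EM} D. Ebin and J. Marsden,
\emph{Groups of diffeomorphisms and the motion of an incompressible fluid},
Ann. of Math. 92 (1970), 102--163.

\bibitem{Gigli2011} N. Gigli,
\emph{On the inverse implication of Brenier--McCann theorems and the
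structure of $(P_2(M), W_2)$},
Methods Appl. Anal. 18 (2011), 127--158.

\bibitem{Gigli2012} N. Gigli,
\emph{Second order analysis on $(P_2(M), W_2)$},
Mem. Amer. Math. Soc. 216 (2012), no. 1018.

\bibitem{Kato} T. Kato,
\emph{On the adiabatic theorem of quantum mechanics},
J. Phys. Soc. Japan 5 (1950), 435--439.

\bibitem{Lott2008} J. Lott,
\emph{Some geometric calculations on Wasserstein space},
Comm. Math. Phys. 277 (2008), 423--437.

\bibitem{Lott2017} J. Lott,
\emph{An intrinsic parallel transport in Wasserstein space},
Proc. Amer. Math. Soc. 145 (2017), 5329--5340; arXiv:1701.02297.

\bibitem{LCJPD} M. Louis, B. Charlier, P. Jusselin, S. Pal and
S. Durrleman,
\emph{A fanning scheme for the parallel transport along geodesics on
Riemannian manifolds},
SIAM J. Numer. Anal. 56 (2018), 2563--2584.

\bibitem{Martin} A. Martin,
\emph{Stochastic parallel transport on the Wasserstein space and
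equivariant diffusions on the group of diffeomorphisms over a closed
Riemannian manifold},
arXiv:2512.02975.

\bibitem{Otto} F. Otto,
\emph{The geometry of dissipative evolution equations: the porous medium
equation},
Comm. Partial Differential Equations 26 (2001), 101--174.

\bibitem{Petrunin} A. Petrunin,
\emph{Parallel transportation for Alexandrov space with curvature bounded
below},
Geom. Funct. Anal. 8 (1998), 123--148.

\bibitem{SMWG} T. L. Saidi, G. Mena, L. Wasserman and F. Gunsilius,
\emph{Wasserstein parallel transport for predicting the dynamics of
statistical systems},
arXiv:2603.23736.

\bibitem{Shen} X. S. Shen,
\emph{On parallel transport in Wasserstein space},
arXiv:1604.03504.

\bibitem{Villani} C. Villani,
\emph{Optimal Transport: Old and New},
Grundlehren der mathematischen Wissenschaften 338, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
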